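# A short proof that phase space properties determine the pointlike field content

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostelmann showed that, under a microscopic phase space condition, the pointlike fields of a local net form an increasing union of finite-dimensional spaces of Wightman fields. We give a short, self-contained proof under the same hypotheses. One inclusion follows from a single application of the Hahn–Banach theorem, the other from an identity for the projection onto a graph.

## I. Introduction

A quantum field theory can be described by fields located at points, or by algebras $\mathfrak A(\mathcal O)$ of bounded observables attached to regions [1]. A field at a point is only a sesquilinear form, so recovering it from the algebras requires a limit in which high energies are damped. Fredenhagen and Hertel [2] used powers of $R=(1+H)^{-1}$ for this purpose, where $H$ is the Hamiltonian. They defined the field content as

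$$
\Phi_{\rm FH}=\Big\{\phi \;\Big|\; R^k\phi R^k\in\bigcap_{r>0}\overline{R^k\,\mathfrak A(r)\,R^k}^{\,w}\ \text{ for some }k>0\Big\}. \tag{1.1}
$$

Here $\mathfrak A(r)$ belongs to the double cone of radius $r$ about the origin, and the bar is the closure in the weak operator topology.

This definition does not say how many fields there are. Haag and Ojima [3] suggested that phase space properties should sort them into finite-dimensional spaces. Bostelmann [4], building on his thesis [5], turned the suggestion into a theorem. His *microscopic phase space condition* asks that local observables can be approximated up to any order $r^\gamma$ by a map of finite rank. It has the following consequences.

1. All approximations of order $\gamma$ and minimal rank $N_\gamma$ determine the same $N_\gamma$-dimensional space $\Phi_\gamma$ of forms. These forms are limits of local operators in an energy-damped norm.
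2. The spaces $\Phi_\gamma$ increase with $\gamma$, and $\Phi_{\rm FH}=\bigcup_{\gamma\ge0}\Phi_\gamma$.
3. Each $\Phi_\gamma$ has a basis of fields satisfying the Wightman axioms.

The central statement is the second, Theorem 3.6 of Ref. [4]. The first is Theorem 3.3 and Proposition 3.4 there, and the third is Theorem 4.3. We prove all three. They underlie later work on operator product expansions, scaling limits and quantum inequalities [6–8], but we know of no proofs other than those of Refs. [4, 5].

The proof in Ref. [4] has two laborious parts. For $\Phi_\gamma\subset\Phi_{\rm FH}$, approximating operators are constructed in four stages. The coefficient functionals are sorted by their rates of decay, an induction runs over these rates, and incomparable rates are handled by passing to "stable" sequences of radii. We need none of this construction. The rank reduction behind Lemmas 3.1 and 3.2 of Ref. [4] turns out to apply to functionals that are not normal, and the Hahn–Banach theorem then gives the inclusion at once.

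For the opposite inclusion, a field is smeared and then replaced by a bounded operator whose norm grows polynomially in $1/r$. We keep this plan. In Ref. [4] it is carried out using the affiliation theorem of Ref. [2], the polar decomposition and functional calculus of the closed field operator, and an estimate for the product $\phi(f)^*\phi(f)$. We use instead one matrix entry of an orthogonal projection and an estimate for a single field. Graph projections go back to von Neumann and Stone [9]. The smearing and commutator arguments are the standard ones of Ref. [2], and the use of weak commutation relations is familiar from Ref. [10]. We prove everything we need from these sources.

Section II fixes the setting. Statements 1 and 2 are proved in Sec. III, and statement 3 in Sec. IV. Section V contains closing remarks.

## II. The phase space condition

Let $\mathcal O\mapsto\mathfrak A(\mathcal O)$ be an isotonous, local net of von Neumann algebras on a Hilbert space $\mathcal H$, indexed by the open regions of $\mathbb R^{s+1}$. The net is covariant under a strongly continuous unitary representation $U(x,\Lambda)$ of the connected Poincaré group. There is an invariant unit vector $\Omega$, unique up to a phase. The translations $U(x)=e^{iP\cdot x}$ satisfy the spectrum condition, and $H=P_0$. We write

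$$
|x|=|x^0|+|\mathbf x|,\qquad \mathfrak A(r)=\mathfrak A(\{|x|<r\}),\qquad \mathcal D=\bigcap_{\ell>0}R^\ell\mathcal H .
$$

For $\ell\ge0$, let $\mathcal F_\ell$ be the Banach space of sesquilinear forms $\phi$ on $\mathcal D$ with

$$
\|\phi\|^{(\ell)}:=\|R^\ell\phi R^\ell\|<\infty .
$$

These norms decrease as $\ell$ grows, and $\mathcal F_0=\mathfrak B(\mathcal H)$. They are invariant under Hermitian conjugation $\phi\mapsto\phi^*$ and under translations $\phi\mapsto\phi(x)=U(x)\phi U(x)^*$.

Let $\Sigma$ be the space of normal functionals on $\mathfrak B(\mathcal H)$, and put $\mathcal C^\infty(\Sigma)=\bigcap_{\ell>0}R^\ell\Sigma R^\ell$. As in Ref. [4], its dual is $\mathcal F=\bigcup_\ell\mathcal F_\ell$. The pairing is $\sigma(\phi)=\rho(R^\ell\phi R^\ell)$ for $\phi\in\mathcal F_\ell$ and $\sigma=\rho(R^\ell\cdot R^\ell)$. Thus each $\sigma\in\mathcal C^\infty(\Sigma)$ is a bounded functional on each $\mathcal F_\ell$. These functionals separate the points of $\mathcal F$, since they include the matrix elements between vectors of $\mathcal D$.

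For any linear functional $\omega$ defined on $\mathfrak B(\mathcal H)$, normal or not, we set

$$
\|\omega\|_r=\sup\{|\omega(A)| : A\in\mathfrak A(r),\ \|A\|\le1\}.
$$

The symbols $o$ and $O$ always refer to $r\to0$.

A continuous linear map $\psi:\mathcal C^\infty(\Sigma)\to\Sigma$ of rank $n$ can be written as $\psi=\sum_{j=1}^n\sigma_j\phi_j$, with linearly independent $\sigma_j\in\Sigma$ and linearly independent $\phi_j\in\mathcal F$. Its dual map is

$$
\psi^*A=\sum_{j=1}^n\sigma_j(A)\,\phi_j,\qquad \operatorname{img}\psi^*=\operatorname{span}\{\phi_1,\dots,\phi_n\}.
$$

We call $\psi$ an *approximation of order* $\gamma$ if, for some $\ell>0$,

$$
\sup\big\{\|A-\psi^*A\|^{(\ell)} : A\in\mathfrak A(r),\ \|A\|\le1\big\}=o(r^\gamma). \tag{2.1}
$$

This is the relation written $\delta_\gamma(\Xi-\psi)=0$ in Ref. [4]. It persists when $\ell$ is increased, so we always take $\ell$ to be an integer with $\phi_1,\dots,\phi_n\in\mathcal F_\ell$.

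**Definition 2.1** (Ref. [4]). The net satisfies the *microscopic phase space condition* if it has a finite-rank approximation of every order $\gamma\ge0$. The least rank of an approximation of order $\gamma$ is denoted by $N_\gamma$.

We assume this condition from now on.

## III. Identifying the field content

We define the field spaces without reference to an approximation, as annihilators:

$$
\mathcal N_\gamma=\{\sigma\in\mathcal C^\infty(\Sigma) : \|\sigma\|_r=o(r^\gamma)\},\qquad
\Phi_\gamma=\{\phi\in\mathcal F : \sigma(\phi)=0\ \text{ for all }\sigma\in\mathcal N_\gamma\}. \tag{3.1}
$$

They clearly increase with $\gamma$. The following lemma shows both that they are the spaces of Ref. [4] and that they lie in $\Phi_{\rm FH}$.

**Lemma 3.1.** *Let $\psi=\sum_j\sigma_j\phi_j$ be an approximation of order $\gamma$ and rank $N_\gamma$, with $\ell$ as in (2.1). For every bounded linear functional $\omega$ on $\mathcal F_\ell$,*

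$$
\omega(\phi_j)=0\ \text{ for all }j\quad\Longleftrightarrow\quad\|\omega\|_r=o(r^\gamma).
$$

*Proof.* Put $\tau=\sum_j\omega(\phi_j)\sigma_j$. This functional is normal, whether or not $\omega$ is. Since $\omega(A)-\tau(A)=\omega(A-\psi^*A)$, Eq. (2.1) gives $\|\omega-\tau\|_r=o(r^\gamma)$. This proves "$\Rightarrow$".

Conversely, suppose that $\|\omega\|_r=o(r^\gamma)$ and that some $\omega(\phi_j)$ is nonzero. After relabeling and rescaling, $\omega(\phi_1)=1$. We have $\|\tau\|_r=o(r^\gamma)$, so

$$
\psi-\tau\phi_1=\sum_{j\ge2}\sigma_j\,\big(\phi_j-\omega(\phi_j)\phi_1\big)
$$

is again an approximation of order $\gamma$. Its rank is less than $N_\gamma$, a contradiction. ∎

Applied to $\omega\in\mathcal C^\infty(\Sigma)$, the lemma says that $\mathcal N_\gamma$ is the annihilator of $\operatorname{img}\psi^*$. As the pairing separates points, a finite-dimensional subspace of $\mathcal F$ equals its double annihilator. This proves:

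**Theorem 3.2.** *Every approximation $\psi$ of order $\gamma$ and rank $N_\gamma$ satisfies $\operatorname{img}\psi^*=\Phi_\gamma$. In particular, $\dim\Phi_\gamma=N_\gamma$.*

Applied to arbitrary $\omega$, the lemma gives localization.

**Proposition 3.3.** *For each $\gamma$ there is an integer $\ell$ such that, for every $r>0$, the space $\Phi_\gamma$ lies in the $\|\cdot\|^{(\ell)}$-closure of $\mathfrak A(r)$. In particular, $\Phi_\gamma\subset\Phi_{\rm FH}$.*

*Proof.* Take $\psi$ and $\ell$ as in Lemma 3.1. If a bounded functional $\omega$ on $\mathcal F_\ell$ vanishes on $\mathfrak A(r)$, then $\|\omega\|_{r'}=0$ for all $r'\le r$. By the lemma, $\omega$ vanishes on $\Phi_\gamma$. The claim now follows from the Hahn–Banach theorem. ∎

For the opposite inclusion we have to approximate a given field by local operators of polynomially bounded norm. We first record the usual energy bound for the smeared form $\phi(f)=\int f(x)\phi(x)\,d^{s+1}x$, where $f$ is a Schwartz function.

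**Lemma 3.4.** *Let $\ell,m\ge0$ be integers and $\phi\in\mathcal F_\ell$. Then $\phi(f)$ is an operator from $\mathcal D$ to $\mathcal D$, and*

$$
\|R^{-m}\phi(f)R^{m+2\ell}\|\le\|\phi\|^{(\ell)}\sum_{j=0}^{m+\ell}\binom{m+\ell}{j}\|\partial_0^jf\|_{L^1}. \tag{3.2}
$$

*Proof.* As forms on $\mathcal D$, we have $\partial_0\phi(x)=i[H,\phi(x)]$. Integration by parts gives $R^{-1}\phi(f)=\phi(f)R^{-1}+i\phi(\partial_0f)$. Using this $m+\ell$ times, we find

$$
R^{-m}\phi(f)R^{m+2\ell}=\sum_{j=0}^{m+\ell}\binom{m+\ell}{j}\,i^j\,R^\ell\phi(\partial_0^jf)R^{\ell+j}.
$$

Since $\|\phi(g)\|^{(\ell)}\le\|g\|_{L^1}\|\phi\|^{(\ell)}$, the right-hand side is a bounded operator $X_m$ obeying (3.2). Hence $\phi(f)=R^mX_mR^{-m-2\ell}$ maps $\mathcal D$ into $R^m\mathcal H$, for every $m$. ∎

The next lemma supplies the bounded approximants.

**Lemma 3.5.** *Let $\mathfrak M$ be a von Neumann algebra on $\mathcal H$, and let $T,T^\dagger:\mathcal D\to\mathcal H$ be linear maps such that*

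$$
(\xi|BT\eta)=(T^\dagger\xi|B\eta)\qquad\text{for all }B\in\mathfrak M',\ \xi,\eta\in\mathcal D. \tag{3.3}
$$

*Then for each $\epsilon>0$ there is an $A\in\mathfrak M$ with $\|A\|\le\epsilon^{-1}$ and*

$$
|(\xi|(T-A)\eta)|\le\epsilon\,\|T^\dagger\xi\|\,\|T\eta\|\qquad\text{for all }\xi,\eta\in\mathcal D .
$$

*Proof.* Replacing $T,T^\dagger$ by $\epsilon T,\epsilon T^\dagger$, we may assume $\epsilon=1$. Let $Q=(Q_{ij})$ be the orthogonal projection of $\mathcal H\oplus\mathcal H$ onto the closed span of the vectors $B\eta\oplus BT\eta$, where $B\in\mathfrak M'$ and $\eta\in\mathcal D$. This subspace is invariant under the $*$-algebra of all $B\oplus B$, so $Q_{ij}\in\mathfrak M''=\mathfrak M$. Set $A=Q_{21}$; then $\|A\|\le1$.

The projection $Q$ fixes $\eta\oplus T\eta$, and by (3.3) it annihilates $(-T^\dagger\xi)\oplus\xi$. The second components of these two statements read

$$
(T-A)\eta=Q_{22}T\eta,\qquad Q_{22}\xi=AT^\dagger\xi .
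$$

Since $Q_{22}$ is self-adjoint, $(\xi|(T-A)\eta)=(AT^\dagger\xi|T\eta)$, and the estimate follows. ∎

**Proposition 3.6.** *Let $\phi\in\Phi_{\rm FH}\cap\mathcal F_\ell$, where $\ell\ge1$ is an integer. There are operators $A_r\in\mathfrak A(3r)$ such that*

$$
\|A_r\|\le r^{-2\ell-1},\qquad\|\phi-A_r\|^{(2\ell)}=O(r).
$$

*Proof.* Choose a smooth $f\ge0$ with integral one and support in $\{|x|<1\}$. Put $f_r(x)=r^{-s-1}f(x/r)$, $T=\phi(f_r)$ and $T^\dagger=\phi^*(f_r)$. We first verify (3.3) for $\mathfrak M=\mathfrak A(3r)$.

Suppose that $C\in\mathfrak A(r)'$ and that $C$ and $C^*$ preserve $\mathcal D$. For $\xi,\eta\in\mathcal D$, the identity $(C^*\xi|A\eta)=(\xi|AC\eta)$ holds for all $A\in\mathfrak A(r)$. Each side is a matrix element of $R^kAR^k$ between fixed vectors. By (1.1), the identity therefore holds with $\phi$ in place of $A$.

Now let $B\in\mathfrak A(3r)'$, and set $B_\delta=B(f_\delta)$ for $0<\delta\le r$. If $|x|<r$, then $C=B_\delta(-x)$ lies in $\mathfrak A(r)'$ by covariance and isotony. Both $C$ and $C^*$ preserve $\mathcal D$, by Lemma 3.4 with $\ell=0$. Translating the preceding identity by $x$ gives

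$$
(B_\delta^*\xi|\phi(x)\eta)=(\xi|\phi(x)B_\delta\eta)\qquad(|x|<r).
$$

Integration against $f_r$ yields $(\xi|B_\delta T\eta)=(T^\dagger\xi|B_\delta\eta)$. As $\delta\to0$ we have $B_\delta\to B$ weakly, and (3.3) follows.

Let $A_r$ be the operator provided by Lemma 3.5 for $\epsilon=r^{2\ell+1}$. By (3.2) with $m=0$, both $\|TR^{2\ell}\|$ and $\|T^\dagger R^{2\ell}\|$ are $O(r^{-\ell})$. Hence

$$
\|T-A_r\|^{(2\ell)}\le r^{2\ell+1}\,\|T^\dagger R^{2\ell}\|\,\|TR^{2\ell}\|=O(r).
$$

Finally, the spectrum condition gives $\|(U(x)-1)R\|\le|x|$, and therefore $\|\phi(x)-\phi\|^{(\ell+1)}\le2|x|\,\|\phi\|^{(\ell)}$. Since $2\ell\ge\ell+1$, it follows that $\|T-\phi\|^{(2\ell)}=O(r)$. ∎

Every $\phi\in\Phi_{\rm FH}$ lies in $\mathcal F_\ell$ for some integer $\ell\ge1$. For $\sigma\in\mathcal N_{2\ell+1}$, the proposition gives

$$
|\sigma(\phi)|\le|\sigma(A_r)|+|\sigma(\phi-A_r)|\le r^{-2\ell-1}\|\sigma\|_{3r}+O(r)\longrightarrow0 .
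$$

By (3.1), this means $\phi\in\Phi_{2\ell+1}$. Together with Proposition 3.3, this proves the main theorem.

**Theorem 3.7.** *Under the microscopic phase space condition,*

$$
\Phi_{\rm FH}=\bigcup_{\gamma\ge0}\Phi_\gamma .
$$

*Moreover, $\Phi_{\rm FH}\cap\mathcal F_\ell\subset\Phi_{2\ell+1}$ for every integer $\ell\ge1$.*

## IV. Symmetries and the Wightman axioms

By (3.1), a transformation preserves $\Phi_\gamma$ whenever its transpose preserves $\mathcal N_\gamma$. We need two instances of this.

**Proposition 4.1.** *Each $\Phi_\gamma$ is invariant under Hermitian conjugation. The maps $\alpha_\Lambda\phi=U(\Lambda)\phi U(\Lambda)^*$ define a continuous representation of the connected Lorentz group on $\Phi_\gamma$.*

*Proof.* The involution $\sigma^*(A)=\overline{\sigma(A^*)}$ preserves $\mathcal C^\infty(\Sigma)$ and all seminorms $\|\cdot\|_r$. It therefore preserves $\mathcal N_\gamma$, which gives the first claim.

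For the second, write $U(\Lambda)^*HU(\Lambda)=v_\Lambda\cdot P$, where the vector $v_\Lambda$ depends continuously on $\Lambda$. By the spectrum condition, for each integer $\ell\ge0$ the operator

$$
R^{-\ell}U(\Lambda)R^\ell=U(\Lambda)\big((1+v_\Lambda\cdot P)R\big)^\ell
$$

is bounded and strongly continuous in $\Lambda$. Hence $\alpha_\Lambda$ acts on $\mathcal F$, the matrix elements of $\alpha_\Lambda\phi$ are continuous in $\Lambda$, and $\sigma\mapsto\sigma\circ\alpha_\Lambda$ preserves $\mathcal C^\infty(\Sigma)$. Covariance gives $\alpha_\Lambda\mathfrak A(r)\subset\mathfrak A(cr)$ with $c$ independent of $r$. Thus $\|\sigma\circ\alpha_\Lambda\|_r\le\|\sigma\|_{cr}$, and $\mathcal N_\gamma$ is preserved. ∎

We can now check the Wightman axioms [11] for a Hermitian basis of $\Phi_\gamma$.

*Domain and temperedness.* The space $\mathcal D$ contains $\Omega$ and is Poincaré invariant. By Lemma 3.4, $f\mapsto\phi(f)$ is an operator-valued tempered distribution leaving $\mathcal D$ invariant. The adjoint of $\phi(f)$ extends $\phi^*(\bar f)$.

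*Covariance.* We have $U(y,\Lambda)\phi(x)U(y,\Lambda)^*=(\alpha_\Lambda\phi)(\Lambda x+y)$, with the finite-dimensional representation of Proposition 4.1.

*Locality.* Let $\phi,\phi'\in\Phi_\gamma$. By Proposition 3.3, there are $A_r,A_r'\in\mathfrak A(r)$ converging to $\phi,\phi'$ in some $\mathcal F_\ell$. If $f$ and $g$ have compact, spacelike separated supports, then $A_r(f)$ and $A'_r(g)$ commute for small $r$. That is,

$$
(A_r^*(\bar f)\xi\,|\,A'_r(g)\eta)=(A_r'^{\,*}(\bar g)\xi\,|\,A_r(f)\eta)\qquad(\xi,\eta\in\mathcal D).
$$

Applying (3.2) to $\phi-A_r$, $\phi'-A'_r$ and their conjugates shows that all four vectors converge in norm. In the limit, $[\phi(f),\phi'(g)]=0$ on $\mathcal D$. Noncompact supports are handled by cutting off $f$ and $g$ and using temperedness.

*Cyclicity.* Let $\mathcal P_\gamma$ be the unital algebra generated by all $\phi(f)$ with $\phi\in\Phi_\gamma$. The domain $\mathcal P_\gamma\Omega$ is invariant under the fields and under $U$. On its closure $\mathcal H_\gamma$ the vacuum is cyclic by construction. The spectrum condition and the uniqueness of the vacuum are inherited from $\mathcal H$.

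This proves:

**Theorem 4.2.** *Under the microscopic phase space condition, each $\Phi_\gamma$ has a basis $\phi_1,\dots,\phi_{N_\gamma}$ such that the distributions $f\mapsto\phi_j(f)$ satisfy the Wightman axioms on a subspace $\mathcal H_\gamma\subset\mathcal H$.*

## V. Conclusions

Describing $\Phi_\gamma$ as an annihilator separates the two inclusions of Theorem 3.7. The inclusion $\Phi_\gamma\subset\Phi_{\rm FH}$ is a fact about normed spaces. It uses the phase space condition, and otherwise only that the $\mathfrak A(r)$ are nested linear spaces. The opposite inclusion uses translation covariance, the spectrum condition and the bicommutant theorem, but no phase space condition.

Two by-products follow. Under the phase space condition, the weak closure in (1.1) can be replaced by the norm closure, or by any closure between the two, without changing $\Phi_{\rm FH}$. Also, for integer $\ell\ge1$, the fields with $\|\phi\|^{(\ell)}<\infty$ span a space of dimension at most $N_{2\ell+1}$. The argument of Ref. [4] gives the index $4\ell+1$ here.

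We have not treated the verification of the phase space condition in models. For free fields, see Ref. [5] and the Appendix of Ref. [4].
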